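\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\p{\partial}
\def\ub{\underline{u}}
\def\Lb{\underline{L}}
\def\Hb{\underline{H}}
\def\chib{\underline{\chi}}
\def\ns{\slashed{\nabla}}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A monotone energy for the relativistic membrane]
{Global smooth solutions to the relativistic membrane equation with large data by one monotone energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Wei that the relativistic membrane equation in $n=2,3$ space dimensions has a global smooth solution for large data of short pulse type. We measure derivatives in the rest frame of the scaling vector field, centred slightly before the vertex of the pulse. In this frame the pulse is small, and a single weighted energy on the slices of constant time is non-increasing. The expanding effect at null infinity, and its relation to the curvature, then follow from a direct computation in rectangular coordinates.
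\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the relativistic membrane equation (RME)
\begin{equation}\label{RME}
\p_t\frac{\p_t\phi}{\sqrt{1+Q}}-\sum_{i=1}^n\p_i\frac{\p_i\phi}{\sqrt{1+Q}}=0,
\qquad Q=-(\p_t\phi)^2+|\nabla\phi|^2>-1 .
\end{equation}
It says that the graph of $\phi$ is a timelike hypersurface of $\R^{1+(n+1)}$ with zero mean curvature.

For small data, global existence is due to Brendle \cite{Brendle} and Lindblad \cite{Lindblad}. Abbrescia and Wong \cite{AW} treated perturbations of large plane waves. Short pulse data were introduced by Christodoulou \cite{Christodoulou} for the Einstein equations. They were used for semilinear wave equations with null forms by Wang and Yu \cite{WY} and by Miao, Pei and Yu \cite{MPY}.

Wang and Wei \cite{WW} proved global existence for \eqref{RME} with pulses whose width and amplitude are both $\delta$, so that $\p\phi$ has size one and $\p^2\phi$ has size $\delta^{-1}$. More general quasilinear equations with null structure have since been studied by Ding, Xin and Yin \cite{DXY} in two dimensions, and by Zhang and Zhou \cite{ZZ} in three. The pulses in these two works have amplitude $\delta^{2-\varepsilon_0}$ with $\varepsilon_0<1$. Their gradients are small, so the data of \cite{WW} are not covered. Our aim is to prove the theorem of \cite{WW} by an elementary argument.

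\subsection{Main results}
Write $x=r\omega$ with $\omega\in\Sp^{n-1}$, and set
\[
u=\tfrac12(t-r),\qquad \ub=\tfrac12(t+r),\qquad L=\p_{\ub}=\p_t+\p_r,\qquad \Lb=\p_u=\p_t-\p_r .
\]
Let $\ns$ be the covariant derivative of the round sphere $S_{u,\ub}$ on which $u$ and $\ub$ are constant. Smooth data $(\phi,\p_t\phi)|_{t=1}=(\phi_0,\phi_1)$ are called \emph{short pulse data} if they are supported in $\{1-2\delta\le r\le1\}$ and
\begin{equation}\label{pulse}
|\ns^lL^k(\delta\p_r)^m\phi|\le C_{k,l,m}\,\delta\qquad\text{on }\{t=1\}.
\end{equation}
The higher time derivatives in \eqref{pulse} are computed from the equation. This is one of the three constraints imposed in \cite{WW}, where such data are constructed. We do not need the other two.

\begin{theorem}\label{thm-global}
Let $n=2,3$. There is $\delta_0>0$, depending only on the $C_{k,l,m}$ with $k+l+m\le8$, such that for $0<\delta<\delta_0$ the equation \eqref{RME} with short pulse data has a unique smooth solution on $[1,\infty)\times\R^n$.
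\end{theorem}

Let $\eta$ be the Minkowski metric. The membrane carries the metric $g=\eta+d\phi\otimes d\phi$, with connection and gradient $D$ and Ricci tensor $R_{\mu\nu}$. Let $e_A$ be a local $g$-orthonormal frame tangent to $S_{u,\ub}$. As in \cite{WW}, we normalize the incoming null normal of $S_{u,\ub}$ by $e_4=-2D\ub+\alpha Du$, where $\alpha$ is given in \eqref{alpha}. Its expansion is $\tr\chib=\sum_Ag(D_{e_A}e_4,e_A)$, which equals $-(n-1)/r$ when $\phi=0$.

\begin{theorem}\label{thm-expand}
Let $n=2,3$. Let $\phi$ be the solution of Theorem \ref{thm-global}, or the solution with data $\varepsilon(\phi_0,\phi_1)$, where $\phi_0,\phi_1\in C_c^\infty(\R^n)$ and $\varepsilon$ is small. Then the limit $\Xi(u,\omega)=\lim_{r\to\infty}r^{(n-1)/2}e_4\phi$ exists and is smooth. With $\Hb=\frac{n-1}{4}\Xi^2\ge0$, we have
\begin{align}
D_{e_4}e_4&=O(r^{-n})e_4+\sum_AO(r^{-n})e_A,\label{geodesic}\\
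\tr\chib&=-\frac{n-1}{r}+\frac{\Hb}{r^n}+O(r^{-n-1}),\label{expansion}\\
\p_u\Hb&=-\lim_{r\to\infty}r^nR_{44}.\label{curvature}
\end{align}
The limits are taken at fixed $(u,\omega)$. The limits and remainders are uniform for $u$ in bounded intervals.
\end{theorem}

Thus $e_4$ is almost geodesic, its expansion exceeds the flat value by $\Hb r^{-n}$ to leading order, and the excess is produced by the curvature. Theorems \ref{thm-global} and \ref{thm-expand} together are the main theorem of \cite{WW}, with its second assertion made precise as in Section 6 of that paper. There the case $n=3$ is treated, with remainder $O(r^{-7/2})$ in \eqref{expansion}.

\begin{remark}
The inequality $\Hb\ge0$ is strict exactly where $\Xi\ne0$. It cannot be strict everywhere, since $\phi$ vanishes ahead of the pulse. Proposition \ref{prop-profile} shows that $\Hb$ has size one wherever the initial pulse has slope of size one.
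\end{remark}

\subsection{Comments on the proof}
The existence proof in \cite{WW} has three stages. In the pulse region, two multipliers depending on the solution yield a hierarchy of energy estimates on null cones. Transport equations then show that the solution is small on the inner boundary of that region. Finally a small data problem is solved in the interior. We replace all three stages by one inequality, using two observations.

\subsubsection{The pulse is small in a moving frame}
Translate time so that the data lie on $\{t=1+\delta\}$. The solution is then supported strictly inside the cone $\{t>r\}$. Put $s=\sqrt{t^2-r^2}$ and $S=t\p_t+r\p_r$. An observer with velocity $S/s$ assigns to $\p\phi$ the squared length
\[
|\p\phi|_*^2=\frac{\ub}{2u}(L\phi)^2+\frac{u}{2\ub}(\Lb\phi)^2+|\ns\phi|^2 .
\]
On the initial pulse $u\sim\delta$, $|L\phi|\lesssim\delta$ and $|\Lb\phi|\lesssim1$, so $|\p\phi|_*^2\lesssim\delta$. Since \eqref{RME} is Lorentz invariant, its nonlinearity can be estimated in this frame by the Cauchy--Schwarz inequality alone.

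\subsubsection{One multiplier}
The current of the multiplier $s^{-n}S$ has a divergence which controls the whole gradient in the norm $|\cdot|_*$. This term absorbs every error pointwise, so the energy decreases. No error term has to be integrated in time.

The tools have a history. The commuting vector fields and the weighted Sobolev inequalities go back to Klainerman \cite{K1}. Frames adapted to the level sets of $s$ belong to the hyperboloidal method \cite{K2,LM}, and our Lemma \ref{lem-frame} is close to the estimates for boosts in Wong \cite{Wong}. Multipliers $s^{-k}S$ are familiar from wave maps; see Tao \cite{Tao}. Creating a positive bulk term by means of a weight is in the spirit of Alinhac's ghost weight \cite{Alinhac}. For the Einstein equations, Carruth \cite{Carruth} relates short pulses to small data by a radial boost. We use the null frame of \cite{WW}, but none of the estimates of that paper.

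\subsection{Arrangement of the paper}
Section \ref{sec-pre} introduces the norm $|\cdot|_*$. In Section \ref{sec-global} we prove global existence when a weighted norm of the data is small, and in Section \ref{sec-data} we check this condition for short pulses. Theorem \ref{thm-expand} is proved in Section \ref{sec-effect}. The appendix derives the local theory from the standard theorem on symmetric hyperbolic systems.

\section{Preliminaries}\label{sec-pre}

\subsection{Notations}
Tensors are written in the rectangular coordinates $x^0=t,x^1,\dots,x^n$. Indices are moved with $\eta=\mathrm{diag}(-1,1,\dots,1)$, except that $g^{\mu\nu}$ is the inverse of $g_{\mu\nu}$. We write $\langle\cdot,\cdot\rangle$ for the Minkowski product, $\Box=\p^\mu\p_\mu$, and $|A|$ for the Euclidean norm of the components of $A$. The letter $Z$ stands for one of the operators
\[
\Omega_{0i}=t\p_i+x_i\p_t,\qquad \Omega_{ij}=x_i\p_j-x_j\p_i,\qquad S-1,
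\]
and $Z^I$ for a product of $|I|$ of them. A product of $l$ rotations $\Omega_{ij}$ is written $\Omega^l$. In Sections \ref{sec-pre} and \ref{sec-global}, the constants implicit in $\lesssim$ depend only on the number of derivatives involved.

\subsection{The rest frame of the scaling field}
In $\{t>r\}$ the vector $X_0=S/s$ is a unit timelike vector. Complete it to an $\eta$-orthonormal frame $X_0,\dots,X_n$, and let $|A|_*$ be the Euclidean norm of the components of a tensor $A$ in this frame. This does not depend on the completion. For a covector $\xi$,
\begin{equation}\label{star}
|\xi|_*^2=\langle\xi,\xi\rangle+2s^{-2}\xi(S)^2 .
\end{equation}
We have $|S|_*=s$ and $|\langle\xi,\xi'\rangle|\le|\xi|_*|\xi'|_*$. More generally, any $\eta$-contraction of a product of tensors is bounded by a constant times the product of their norms.

\begin{lemma}\label{lem-frame}
In $\{t>r\}$, every tensor $A$ of rank $k$ and every smooth function $f$ satisfy
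\begin{gather}
(2t/s)^{-k}|A|_*\le|A|\le(2t/s)^k|A|_*,\label{compare}\\
s|\p f|_*\lesssim\sum_{|I|\le1}|Z^If|,\qquad
s|\p^2f|_*\lesssim\sum_{|I|\le1}|\p Z^If|_* .\label{gain}
\end{gather}
\end{lemma}

\begin{proof}
After a rotation, the point is $(t,r,0,\dots,0)$. There we take
\[
X_0=s^{-1}(t\p_t+r\p_1),\qquad X_1=s^{-1}(r\p_t+t\p_1),\qquad X_j=\p_j\quad(j\ge2).
\]
This change of basis and its inverse have norm $(t+r)/s$, which gives \eqref{compare}.

Let the constant $c\le1$ be the value of $s/t$ at the point. Put $V_0=S$, $V_1=\Omega_{01}$ and $V_j=c\,\Omega_{0j}$ for $j\ge2$. At the point we have $V_a=sX_a$ for every $a$, which gives the first inequality in \eqref{gain}. It also gives
\[
sX_a^\mu\p_\mu\p_\nu f=\p_\nu(V_af)-(\p_\nu V_a^\mu)\p_\mu f ,
\]
so it remains to check that $|\p V_a|_*\lesssim1$. The tensor $\p V_0$ is the identity. The tensor $\p V_1$ exchanges $X_0$ with $X_1$ and annihilates the other $X_j$. Finally, $\p V_j=c\,(dt\otimes\p_j+dx^j\otimes\p_t)$ and $|dt|_*=|\p_t|_*\le2/c$.
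\end{proof}

\subsection{Formulation of the relativistic membrane equation}
Multiplying \eqref{RME} by $-(1+Q)^{3/2}$, we obtain
\begin{equation}\label{Geq}
G^{\mu\nu}\p_\mu\p_\nu\phi=0,\qquad
G^{\mu\nu}=(1+Q)\eta^{\mu\nu}-\p^\mu\phi\,\p^\nu\phi=(1+Q)g^{\mu\nu}.
\end{equation}
Whatever the size of $\p\phi$, we have
\begin{equation}\label{G00}
G^{00}=-1-|\nabla\phi|^2\le-1 .
\end{equation}
In terms of the trilinear form
\[
\cN(f_1,f_2,f_3)=\p^\mu f_1\,\p^\nu f_2\,\p_\mu\p_\nu f_3-\langle\p f_1,\p f_2\rangle\Box f_3,
\]
the operator in \eqref{Geq} is $G^{\mu\nu}\p_\mu\p_\nu f=\Box f-\cN(\phi,\phi,f)$. We need the following standard local result; see Appendix \ref{app}.

\begin{lemma}\label{lem-local}
Let smooth data at $t=t_0$ be supported in $\{r\le R\}$ and satisfy $Q>-1$. Then \eqref{RME} has a unique smooth solution on a maximal slab $[t_0,T^*)\times\R^n$. It vanishes for $r\ge R+t-t_0$. If $T^*<\infty$, then $|\p\phi|+|\p^2\phi|+(1+Q)^{-1}$ is unbounded.
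\end{lemma}

\section{Globally smooth solution inside a light cone}\label{sec-global}

In this section $\phi$ is the solution of Lemma \ref{lem-local}, with $t_0\ge1$ and $R<t_0$. On its support we have $s\ge t-r\ge t_0-R>0$. All integrals in $x$ are taken over $\{r<t\}$. Define
\[
a_k=\Big(\sum_{|I|\le k}|\p Z^I\phi|_*^2\Big)^{1/2},\qquad
J=\int_{t=t_0}t\,s^{-n}a_7^2\,dx .
\]
The current of $S$ and the energies are
\begin{align*}
P^\mu[\psi]&=G^{\mu\nu}\p_\nu\psi\,S\psi-\tfrac12x^\mu\,G(d\psi,d\psi),\\
E_N(t)&=-\sum_{|I|\le N}\int s^{-n}P^0[Z^I\phi]\,dx .
\end{align*}

\begin{theorem}\label{thm-cone}
Let $n=2,3$. There is an absolute constant $\epsilon_0>0$ with the following property. If $J\le\epsilon_0$, then $T^*=\infty$, $E_7(t)\lesssim J$, and every $E_N$ is bounded on $[t_0,\infty)$. Moreover,
\begin{equation}\label{pointwise}
|Z^I\phi|^2\lesssim s^nt^{1-n}E_{|I|+2}(t).
\end{equation}
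\end{theorem}

\subsection{Sobolev inequality}
Put $\|f\|_t^2=\int s^{2-n}t^{-1}|\p f(t,x)|^2\,dx$.

\begin{lemma}\label{lem-sobolev}
If $f$ is smooth in $\{t>r\}$ and vanishes near $\{t=r\}$, then
\begin{equation}\label{sobolev}
|f(t,x)|^2\lesssim s^nt^{1-n}\sum_{|I|\le2}\|Z^If\|_t^2 .
\end{equation}
Consequently,
\begin{equation}\label{ak}
a_k^2\lesssim t^{-1}\sum_{|I|\le k+3}\|Z^I\phi\|_t^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $r\ge t/2$. We have $|f(t,r\omega)|^2\le(t-r)\int_r^t|\p_rf(t,\rho\omega)|^2\,d\rho$. Since $s^{2-n}$ is non-decreasing in the radius and $t(t-r)\le s^2$, it follows that
\[
\int_{\Sp^{n-1}}|f(t,r\omega)|^2\,d\omega\lesssim(t-r)\,s^{n-2}t^{2-n}\|f\|_t^2\le s^nt^{1-n}\|f\|_t^2 .
\]
Apply this to $\Omega^lf$ for $l\le2$ and use $H^2(\Sp^{n-1})\subset L^\infty$. This gives \eqref{sobolev} for $r\ge t/2$.

On the ball $B=\{r\le t/2\}$ we have $s\sim t$ and $|\cdot|_*\sim|\cdot|$. The embedding $H^2\subset L^\infty$, Poincar\'e's inequality and \eqref{gain} give
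\[
\big(\sup_Bf-\inf_Bf\big)^2\lesssim t^{2-n}\int_B\big(|\nabla f|^2+t^2|\nabla^2f|^2\big)\,dx
\lesssim t\sum_{|I|\le1}\|Z^If\|_t^2 .
\]
Together with the bound on $\p B$, this proves \eqref{sobolev} on $B$. Finally, \eqref{ak} follows from \eqref{gain}, \eqref{sobolev} and $s^{n-2}t^{1-n}\le t^{-1}$.
\end{proof}

\subsection{Energy of the membrane equation}

\begin{lemma}\label{lem-positive}
Wherever $a_0\le\frac12$, we have $s^2t^{-1}|\p\psi|^2\lesssim-P^0[\psi]\lesssim t|\p\psi|_*^2$.
\end{lemma}

\begin{proof}
The upper bound holds because $|P|_*\lesssim s|\p\psi|_*^2$ and $|dt|_*\le2t/s$. For the lower bound, put $\lambda=S\psi/t$ and $\xi=d\psi-\lambda\,dt$. Completing the square gives
\[
-P^0[\psi]=\frac t2\big(G(\xi,\xi)-G^{00}\lambda^2\big).
\]
Since $\xi(S)=0$, \eqref{star} yields
\[
|\xi|_*^2=\langle\xi,\xi\rangle=|\nabla\psi|^2-\frac{r^2}{t^2}(\p_r\psi)^2\ge\frac{s^2}{t^2}|\nabla\psi|^2 .
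\]
Also $|G(\xi,\xi)-\langle\xi,\xi\rangle|\le2a_0^2|\xi|_*^2\le\frac12|\xi|_*^2$. By \eqref{G00}, we conclude that
\[
-P^0[\psi]\ge\frac{s^2}{4t}|\nabla\psi|^2+\frac t2\lambda^2 .
\]
It remains to note that $|\p_t\psi|\le|\lambda|+|\nabla\psi|$ and $s\le t$.
\end{proof}

\begin{lemma}\label{lem-div}
There is an absolute constant $C$ such that every smooth $\psi$ satisfies
\[
s^n\p_\mu\big(s^{-n}P^\mu[\psi]\big)\ge\big(\tfrac12-Ca_1^2\big)|\p\psi|_*^2-s\,|G^{\mu\nu}\p_\mu\p_\nu\psi|\,|\p\psi|_* .
\]
\end{lemma}

\begin{proof}
Using $\p_\mu S\psi=\p_\mu\psi+S\p_\mu\psi$, $\p_\mu s^{-n}=ns^{-n-2}x_\mu$ and $x_\mu x^\mu=-s^2$, we compute
\begin{align*}
s^n\p_\mu(s^{-n}P^\mu)={}&\tfrac12G(d\psi,d\psi)+ns^{-2}x_\mu G^{\mu\nu}\p_\nu\psi\,S\psi\\
&+(\p_\mu G^{\mu\nu})\p_\nu\psi\,S\psi-\tfrac12(SG^{\mu\nu})\p_\mu\psi\,\p_\nu\psi\\
&+(G^{\mu\nu}\p_\mu\p_\nu\psi)\,S\psi .
\end{align*}
With $\eta$ in place of $G$, the first line equals $\frac12\langle\p\psi,\p\psi\rangle+ns^{-2}(S\psi)^2$. By \eqref{star}, this is at least $\frac12|\p\psi|_*^2$. The tensor $G-\eta$ is quadratic in $\p\phi$, so \eqref{gain} gives
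\[
|G-\eta|_*+s|\p G|_*\lesssim a_1^2 .
\]
Since $|S|_*=s$, the error in the first line and the whole second line are bounded by $Ca_1^2|\p\psi|_*^2$. In the last line we use $|S\psi|\le s|\p\psi|_*$.
\end{proof}

\subsection{Higher order equations}
For $N\ge1$, write $N'=\lfloor(N+1)/2\rfloor$.

\begin{lemma}\label{lem-commute}
If $|I|\le N$, then $s\,|G^{\mu\nu}\p_\mu\p_\nu Z^I\phi|\lesssim a_{N'}^2\,a_N$.
\end{lemma}

\begin{proof}
Let $\widehat Z=Z$ if $Z$ is a rotation or a boost, and let $\widehat Z=S+1$ if $Z=S-1$. Lorentz invariance and the identities $S\p=\p(S-1)$ and $(S+1)\p^2=\p^2(S-1)$ show that $\widehat Z\Box=\Box Z$ and
\[
\widehat Z\cN(f_1,f_2,f_3)=\cN(Zf_1,f_2,f_3)+\cN(f_1,Zf_2,f_3)+\cN(f_1,f_2,Zf_3).
\]
Apply $\widehat Z^I$ to $\Box\phi=\cN(\phi,\phi,\phi)$ and move $\cN(\phi,\phi,Z^I\phi)$ to the left. We obtain
\[
G^{\mu\nu}\p_\mu\p_\nu Z^I\phi=\sum\cN(Z^{I_1}\phi,Z^{I_2}\phi,Z^{I_3}\phi),
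\]
where the sum runs over the ways to distribute the factors of $Z^I$ with $|I_3|<|I|$. By \eqref{gain}, each term is $\lesssim s^{-1}a_{|I_1|}a_{|I_2|}a_{|I_3|+1}$. The three indices are at most $N$ and their sum is at most $N+1$. Hence at most one of them exceeds $N'$.
\end{proof}

\subsection{Energy estimates}

\begin{proof}[Proof of Theorem \ref{thm-cone}]
Apply Lemma \ref{lem-div} to $\psi=Z^I\phi$, insert Lemma \ref{lem-commute}, sum over $|I|\le N$ and integrate in $x$. The spatial divergence integrates to zero, and we get
\begin{equation}\label{monotone}
\frac{d}{dt}E_N\le-\int s^{-n}\big(\tfrac12-C_Na_{N'}^2\big)\,a_N^2\,dx .
\end{equation}

Take first $N=7$, so that $N'=4$. Fix $\kappa\in(0,\frac12]$ with $C_7\kappa^2\le\frac12$. At $t=t_0$, \eqref{ak} and \eqref{compare} give $a_4^2\lesssim J$, so $a_4\le\kappa/2$ there if $\epsilon_0$ is small. Suppose that $a_4\le\kappa$ for $t_0\le t\le T$. Then $E_7$ is non-increasing on $[t_0,T]$ by \eqref{monotone}. By \eqref{ak} and Lemma \ref{lem-positive},
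\[
a_4^2\lesssim E_7(t)\le E_7(t_0)\lesssim J .
\]
Hence $a_4\le\kappa/2$ on $[t_0,T]$ if $\epsilon_0$ is small. By continuity, these bounds hold on $[t_0,T^*)$.

In particular $|Q|\le a_0^2\le\frac14$. Since $s\ge t_0-R$ on the support of $\phi$, Lemma \ref{lem-frame} bounds $|\p\phi|$ and $|\p^2\phi|$ on bounded time intervals. Lemma \ref{lem-local} now gives $T^*=\infty$. The bound \eqref{pointwise} follows from Lemmas \ref{lem-sobolev} and \ref{lem-positive}.

Finally, let $N\ge8$ and suppose that $E_{N-1}$ is bounded. As $N'+3\le N-1$, we have $a_{N'}^2\lesssim t^{-1}E_{N-1}$, which tends to zero. By \eqref{monotone}, $E_N$ is non-increasing for large $t$, and so it is bounded. Induction on $N$ completes the proof.
\end{proof}

\section{Smallness of the initial energy}\label{sec-data}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Here the constants may depend on the $C_{k,l,m}$ with $k+l+m\le8$. By \eqref{pulse}, initially $|Q|=\big|{-L\phi\,\Lb\phi}+|\ns\phi|^2\big|\lesssim\delta$. So Lemma \ref{lem-local} applies when $\delta$ is small. Translate time so that the data are given at $t_0=1+\delta$, and take $R=1$.

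The function $v=(t-r)/\delta$ lies in $[1,3]$ on the initial shell, and
\[
S=tL-v\,\delta\p_r,\qquad
\Omega_{0i}=\omega_i\,(rL+v\,\delta\p_r)+\frac tr\,\omega^j\Omega_{ji}.
\]
The coefficients are smooth functions of $(t,r,v,\omega)$. Since $Lv=\Omega_{ij}v=0$ and $\delta\p_rv=-1$, all their derivatives along $L$, $\delta\p_r$ and $\Omega_{ij}$ are bounded on the shell, uniformly in $\delta\le\frac14$. Moreover, $L$ and $\p_r$ commute with each other and with the rotations. Therefore \eqref{pulse} gives
\[
|Z^I\phi|\lesssim\sum_{k+l+m\le8}|\Omega^lL^k(\delta\p_r)^m\phi|\lesssim\delta
\qquad(t=t_0,\ |I|\le8).
\]
On the shell $s^2\sim\delta$, so $a_7^2\lesssim\delta$ by \eqref{gain}. The shell has volume $\lesssim\delta$, and $a_7$ vanishes outside it. Thus
\begin{equation}\label{Jsmall}
J\lesssim\delta^{-n/2}\cdot\delta\cdot\delta=\delta^{2-n/2}.
\end{equation}
This tends to zero with $\delta$, and Theorem \ref{thm-cone} applies.
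\end{proof}

\begin{remark}\label{rk-small}
Theorem \ref{thm-cone} also covers the data $\varepsilon(\phi_0,\phi_1)$ supported in $\{r\le R\}$. Place them at $t_0=R+1$. By \eqref{Geq} and \eqref{G00}, every derivative of $\phi$ at $t_0$ is $\lesssim\varepsilon$, so $J\lesssim\varepsilon^2$.
\end{remark}

\begin{remark}
If the right side of \eqref{pulse} is replaced by $C_{k,l,m}A$, the same computation gives $|Q|\lesssim A^2/\delta$ and $J\lesssim A^2\delta^{-n/2}$. So both theorems hold for amplitudes $A\le c\,\delta^{n/4}$ with $c$ small.
\end{remark}

\section{Nonlinear effect of the membrane}\label{sec-effect}

We prove the conclusions of Theorem \ref{thm-expand} for every solution given by Theorem \ref{thm-cone}. They are invariant under time translation, so this suffices by Section \ref{sec-data}.

Put $\sigma=(n-1)/2$, so that $2\sigma+1=n$. The solution vanishes for $u\le u_0=(t_0-R)/2$. Fix any $u_1>u_0$ and work in the strip
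\[
u_0\le u\le u_1,\qquad \ub\ge t_0+u_1,
\]
where $r\sim t\sim\ub\sim s^2$. Constants may now depend on $\phi$ and $u_1$. We write $f=O(r^b)$ if
\[
|\Lb^jL^k\Omega^lf|\lesssim r^{b-k}\qquad\text{for all }j,k,l .
\]
For tensors this refers to the rectangular components. Thus $\Lb$ and $\p_\mu$ preserve the order, while $L$ and $\ns$ lower it by one.

\subsection{Null infinity of the membrane}

\begin{lemma}\label{lem-radiation}
We have $\phi=O(r^{-\sigma})$, and there is a smooth function $\Xi(u,\omega)$ such that
\begin{equation}\label{w}
w:=\Lb\phi=r^{-\sigma}\Xi+O(r^{-\sigma-1}).
\end{equation}
\end{lemma}

\begin{proof}
We have $2u\Lb=S-\omega^i\Omega_{0i}$ and $2\ub L=S+\omega^i\Omega_{0i}$. So \eqref{pointwise} gives $\phi=O(r^b)$ with $b=(2-n)/4\le0$.

Suppose that $\phi=O(r^b)$ for some $b\le0$. Each of the expressions
\begin{align*}
\langle\p f,\p h\rangle&=-\tfrac12(Lf\,\Lb h+\Lb f\,Lh)+\ns f\cdot\ns h,\\
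\Box f&=-L\Lb f+\sigma r^{-1}(L-\Lb)f+r^{-2}\Delta_\omega f
\end{align*}
gains one power of $r$. Hence $Q=O(r^{2b-1})$ and $\Box\phi=\frac12\langle\p\phi,\p Q\rangle-Q\Box\phi=O(r^{3b-2})$. For $\Phi=r^\sigma\phi$ it follows that
\begin{equation}\label{transport}
L\Lb\Phi=r^{-2}\big(\Delta_\omega+\sigma(1-\sigma)\big)\Phi-r^\sigma\Box\phi=O(r^{b+\sigma-2}).
\end{equation}
For $b=(2-n)/4$ the exponent is $n/4-2<-1$. Integration in $\ub$ gives $\Lb\Phi=O(1)$. Integration in $u$ from $u_0$ then gives $\Phi=O(1)$. We may therefore take $b=-\sigma$ in \eqref{transport}, and obtain $L\Lb\Phi=O(r^{-2})$. Thus $\Lb\Phi$ converges as $\ub\to\infty$, with all its derivatives in $(u,\omega)$, to a function $\Xi$, and $\Lb\Phi=\Xi+O(r^{-1})$. This gives \eqref{w}.
\end{proof}

\subsection{Null frame and connection}
Let $\p_VW$ denote the componentwise derivative of $W$ along $V$. The Christoffel symbols of $g$ are $g^{\lambda\rho}\p_\rho\phi\,\p_\mu\p_\nu\phi$. Hence
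\begin{equation}\label{connection}
D_VW=\p_VW+\p^2\phi(V,W)\,D\phi,\qquad
D\phi=\frac{\p^\mu\phi}{1+Q}\,\p_\mu=-\tfrac12wL+O(r^{-\sigma-1}).
\end{equation}
The last equality uses Lemma \ref{lem-radiation} and $Q=O(r^{-n})$.

The vector $e_4=-2D\ub+\alpha Du$ is normal to $S_{u,\ub}$ for any $\alpha$. With $Y=\Lb-\frac\alpha2L$, we have
\[
e_4=Y-(Y\phi)D\phi,\qquad g(e_4,\cdot)=\langle Y,\cdot\rangle,\qquad
g(e_4,e_4)=2\alpha-\frac{(Y\phi)^2}{1+Q}.
\]
Since $wL\phi=|\ns\phi|^2-Q$, the smaller root of $g(e_4,e_4)=0$ is
\begin{equation}\label{alpha}
\alpha=\frac{2w^2}{\big(\sqrt{1+Q}+\sqrt{1+|\ns\phi|^2}\,\big)^2}=\tfrac12w^2\big(1+O(r^{-n})\big).
\end{equation}
This is the choice made in \cite{WW}. Then $Y\phi=w(1+O(r^{-n}))$, and so
\begin{equation}\label{e4}
e_4=\Lb+\tfrac14w^2L+O(r^{-n}).
\end{equation}
In particular $r^\sigma e_4\phi\to\Xi$. We take $e_A=O(1)$, by orthonormalizing the fields $r^{-1}\p_{\theta^A}$ in local coordinates $\theta^A$ on $\Sp^{n-1}$.

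The fields $L$ and $\Lb$ are constant along $L$ and $\Lb$, and $\p_{e_A}L=-\p_{e_A}\Lb=e_A/r$. Hence $\Lb\p_\mu\phi=\p_\mu w+O(r^{-\sigma-2})$. By \eqref{e4}, $(e_4-\Lb)\p_\mu\phi=O(r^{-\sigma-n})$. Therefore
\begin{equation}\label{zeta}
\zeta:=\p^2\phi(e_4,\cdot)=dw+O(r^{-\sigma-2}).
\end{equation}

\subsection{Expanding effect}

\begin{proof}[Proof of Theorem \ref{thm-expand}]
Let $V=O(1)$, and insert \eqref{e4} and \eqref{zeta} into \eqref{connection}. The term $\frac12w(Vw)L$ from $\p_Ve_4$ cancels the leading term of $\zeta(V)D\phi$. What remains is
\[
D_Ve_4=\p_V\Lb+\tfrac14w^2\,\p_VL+\p_V\big(O(r^{-n})\big)+(Vw)\,O(r^{-\sigma-1})+O(r^{-n-1}).
\]
For $V=e_4$, every term on the right is $O(r^{-n})$. Since $D_{e_4}e_4$ is orthogonal to $e_4$, it lies in the span of $e_4$ and the $e_A$. This proves \eqref{geodesic}. For $V=e_A$, differentiation gains a power of $r$, so
\[
D_{e_A}e_4=\frac1r\Big(-1+\frac{w^2}{4}\Big)e_A+O(r^{-n-1}).
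\]
Taking the trace and using \eqref{w}, we obtain \eqref{expansion}.

The graph of $\phi$ has second fundamental form $k=\p^2\phi/\sqrt{1+Q}$, which is trace free by \eqref{Geq}. The Gauss equation thus reads $R_{\mu\nu}=-g^{\lambda\rho}k_{\mu\lambda}k_{\nu\rho}$. By \eqref{zeta}, we have $\langle\zeta,d\phi\rangle=O(r^{-n})$ and $\langle\zeta,\zeta\rangle=-Lw\,\Lb w+O(r^{-n-1})$. With \eqref{w}, this gives
\[
R_{44}=-\frac{\langle\zeta,\zeta\rangle}{1+Q}+\frac{\langle\zeta,d\phi\rangle^2}{(1+Q)^2}
=-\frac{\sigma\,\Xi\,\p_u\Xi}{r^n}+O(r^{-n-1}).
\]
Since $\Hb=\frac\sigma2\Xi^2$, this proves \eqref{curvature}.
\end{proof}

\begin{remark}
The two other forms of the effect given in \cite{WW} follow from the same formulas. Let $e_3$ be the null normal of $S_{u,\ub}$ with $g(e_3,e_4)=-2$. Since $g(L,e_4)=-2$, we have
\[
e_3=L'+\tfrac14g(L',L')e_4,\qquad L'=L-\sum_Ag(L,e_A)e_A .
\]
Both $g(L,L)=(L\phi)^2$ and $g(L,e_A)=L\phi\,e_A\phi$ are $O(r^{-n-1})$, so $e_3=L+O(r^{-n-1})$. Then \eqref{connection} and \eqref{zeta} give
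\begin{align*}
D_{e_4}e_3&=-\tfrac12w(Lw)L+O(r^{-n-1})=\Hb\,r^{-n}e_3+O(r^{-n-1}),\\
\tr\chi&:=\sum_Ag(D_{e_A}e_3,e_A)=\frac{n-1}{r}+O(r^{-n-1}).
\end{align*}
For $n=3$, the area element of $S_{u,\ub}$ is $r^2(1+O(r^{-4}))\,d\omega$. The Hawking mass of \cite{WW} is therefore
\[
\frac r2\Big(1+\frac1{16\pi}\int_{S_{u,\ub}}\tr\chi\,\tr\chib\Big)
=\frac1{32\pi r}\int_{\Sp^2}\Xi^2\,d\omega+O(r^{-2}).
\]
\end{remark}

We end by computing the size of the effect for short pulses.

\begin{proposition}\label{prop-profile}
In the setting and the coordinates of Theorem \ref{thm-global},
\[
\big|\Xi(u,\omega)-(\phi_1-\p_r\phi_0)\big((1-2u)\omega\big)\big|\lesssim\delta\qquad(0\le u\le\delta).
\]
The constant depends only on the $C_{k,l,m}$ with $k+l+m\le8$.
\end{proposition}

\begin{proof}
After the translation of Section \ref{sec-data}, the region is $\delta\le t-r\le3\delta$, where $s^2\sim\delta t$. There \eqref{pointwise} and \eqref{Jsmall} give $|Z^I\phi|\lesssim\delta\,t^{(2-n)/4}$ for $|I|\le2$. By \eqref{gain},
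\[
|\Box\phi|=|\cN(\phi,\phi,\phi)|\lesssim s^{-4}\big(\delta\,t^{(2-n)/4}\big)^3 .
\]
The identity in \eqref{transport} now yields $|L\Lb\Phi|\lesssim\delta\,t^{n/4-2}$. Integrate along $L$ from $t=t_0$, where $|\Lb\Phi-\Lb\phi|\lesssim\delta$.
\end{proof}

\appendix

\section{Local existence}\label{app}

We use the following classical theorem; see \cite{Kato} and \cite[Theorems 2.1 and 2.2]{Majda}. Let $A^0(p),\dots,A^n(p)$ be symmetric matrices, smooth on an open set $\mathcal U\ni0$, with $A^0>0$. For $C_c^\infty$ data with values in $\mathcal U$, the system $A^\mu(p)\p_\mu p=0$ has a smooth solution on a maximal interval $[t_0,T^*)$. If $T^*<\infty$, then $\p p$ is unbounded or $p$ leaves every compact subset of $\mathcal U$.

\begin{proof}[Proof of Lemma \ref{lem-local}]
Let $\mathcal U=\{p:\langle p,p\rangle>-1\}$, and define $G(p)$ by \eqref{Geq} with $p$ in place of $d\phi$. It is Lorentzian and $G^{00}<0$. Completing the square, we write
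\[
|G^{00}|^{-1}G(\xi,\xi)=-(b\cdot\xi)^2+h^{ij}\xi_i\xi_j ,
\]
where $b\cdot\xi=b^\mu\xi_\mu$, $b^0=1$ and $(h^{ij})$ is positive definite. If $\phi$ is a solution, then $p=d\phi$ satisfies
\begin{equation}\label{system}
b^\mu b^\nu\p_\mu p_\nu-h^{ij}\p_ip_j=0,\qquad b^\mu(\p_\mu p_j-\p_jp_\mu)=0 .
\end{equation}
For a covector $q$, multiply the first equation by $b\cdot q$ and the second by $h^{ij}q_i$, and add. This puts \eqref{system} in the form $A^\mu(q,\p_\mu p)=0$, where
\[
A^\mu(q,q')=b^\mu\big[(b\cdot q)(b\cdot q')+h^{ij}q_iq'_j\big]-h^{\mu j}\big[(b\cdot q)q'_j+(b\cdot q')q_j\big]
\]
and $h^{0j}=0$. These forms are symmetric and $A^0>0$. So the theorem above applies to the data $p=(\phi_1,\nabla\phi_0)$.

The second equation in \eqref{system}, together with $dp(b,b)=0$, says that $dp(b,\cdot)=0$. Hence $dp$ vanishes at $t=t_0$, and by Cartan's formula it is invariant under the flow of $b$. Thus $dp=0$, and $\phi=\phi_0+\int_{t_0}^tp_0$ solves \eqref{RME}. The continuation criterion is the one quoted above.

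Finally, let $\xi=(1,\xi')$ with $|\xi'|<1$. Then
\[
G(\xi,\xi)=(1+\langle p,p\rangle)\langle\xi,\xi\rangle-\langle p,\xi\rangle^2<0 .
\]
By continuity from $\xi'=0$, we get $b\cdot\xi>(h^{ij}\xi_i\xi_j)^{1/2}$, which means that $A^\mu\xi_\mu>0$. So $A^\mu\xi_\mu\ge0$ for $|\xi'|=1$. The usual energy inequality for the difference of two smooth solutions therefore holds on every backward Minkowski cone. It gives uniqueness, and comparison with the zero solution gives the statement on the support.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} Abbrescia L., Wong W.W.-Y.: {\it Global nearly-plane-symmetric solutions to the membrane equation}. arXiv:1903.03553.

\bibitem{Alinhac} Alinhac S.: {\it The null condition for quasilinear wave equations in two space dimensions I}. Invent. Math. {\bf 145}, 597--618 (2001).

\bibitem{Brendle} Brendle S.: {\it Hypersurfaces in Minkowski space with vanishing mean curvature}. Comm. Pure Appl. Math. {\bf 55}, 1249--1279 (2002).

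\bibitem{Carruth} Carruth N.T.: {\it Trapped surface formation via radial boosts}. arXiv:2608.11706.

\bibitem{Christodoulou} Christodoulou D.: {\it The formation of black holes in general relativity}. EMS Monographs in Mathematics, Z\"urich (2009).

\bibitem{DXY} Ding B., Xin Z., Yin H.: {\it Global smooth solutions of 2D quasilinear wave equations with higher order null conditions and short pulse initial data}. Sci. China Math. {\bf 69}, 667--736 (2026). arXiv:2407.20939.

\bibitem{Kato} Kato T.: {\it The Cauchy problem for quasi-linear symmetric hyperbolic systems}. Arch. Rational Mech. Anal. {\bf 58}, 181--205 (1975).

\bibitem{K1} Klainerman S.: {\it Uniform decay estimates and the Lorentz invariance of the classical wave equation}. Comm. Pure Appl. Math. {\bf 38}, 321--332 (1985).

\bibitem{K2} Klainerman S.: {\it Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions}. Comm. Pure Appl. Math. {\bf 38}, 631--641 (1985).

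\bibitem{LM} LeFloch P.G., Ma Y.: {\it The hyperboloidal foliation method}. arXiv:1411.4910.

\bibitem{Lindblad} Lindblad H.: {\it A remark on global existence for small initial data of the minimal surface equation in Minkowskian space time}. Proc. Amer. Math. Soc. {\bf 132}, 1095--1102 (2004).

\bibitem{Majda} Majda A.: {\it Compressible fluid flow and systems of conservation laws in several space variables}. Springer-Verlag, New York (1984).

\bibitem{MPY} Miao S., Pei L., Yu P.: {\it On classical global solutions of nonlinear wave equations with large data}. arXiv:1407.4492.

\bibitem{Tao} Tao T.: {\it Geometric renormalization of large energy wave maps}. arXiv:math/0411354.

\bibitem{WW} Wang J., Wei C.: {\it Global existence of smooth solution to relativistic membrane equation with large data}. arXiv:1708.03839.

\bibitem{WY} Wang J., Yu P.: {\it A large data regime for nonlinear wave equations}. J. Eur. Math. Soc. {\bf 18}, 575--622 (2016).

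\bibitem{Wong} Wong W.W.-Y.: {\it Small data global existence and decay for two dimensional wave maps}. arXiv:1712.07684.

\bibitem{ZZ} Zhang Z., Zhou Y.: {\it Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition}. arXiv:2608.29500.

\end{thebibliography}
\end{document}
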